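# Composition operators on Hardy spaces of Dirichlet series for $p<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bounded composition operators on the Hardy spaces $\mathcal H^p$ of Dirichlet series are known for $p\ge2$. For each $0<p<2$ we give a geometric condition on the symbol that is necessary for boundedness, and sufficient after changing one absolute constant. We characterize exactly the symbols that are bounded on some $\mathcal H^p$ with $p<2$, and, for each $p<2$, the bounded polynomial symbols. We also show that the local embedding constant for Dirichlet polynomials of length $N$ is $\exp\big(\Theta((2-p)^{2/3}(\log\log N)^{1/3})\big)$, and we find the sharp rate at which the Blaschke condition can fail.

## 1. Introduction

Throughout, $q$ denotes a prime, $\mathbb C_a=\{\operatorname{Re}s>a\}$, and we write $w=\frac12+x+it$. A Dirichlet polynomial $f$ has a Bohr lift $F$, defined by $f(w)=F((q^{-w})_q)$. The space $\mathcal H^p$ is the completion of the Dirichlet polynomials under $\|f\|_p^p=\mathbb E|F|^p$, where $\mathbb E$ is integration against Haar measure $m$ on $\mathbb T^\infty$. Let $\mathcal G_0$ be the class of analytic maps $\varphi:\mathbb C_0\to\mathbb C_{1/2}$ given by a Dirichlet series in some half-plane, and put $C_\varphi f=f\circ\varphi$.

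### Previous results

Gordon and Hedenmalm [GH] characterized the bounded composition operators on $\mathcal H^2$. Bayart [B] extended their theorem to even $p$. For other $p\ge1$ he reduced the problem to deciding which $\varphi\in\mathcal G_0$ give bounded operators. This is singled out as a challenging open problem in [CGR].

Bayart and Brevig [BB] showed that all $\varphi\in\mathcal G_0$ give bounded operators exactly when the local embedding
$$\int_0^1|f(\tfrac12+it)|^p\,dt\le C_p\|f\|_p^p$$
holds. Chen, Fang, Guo, Hou, Shao and Zhou [CF] recently proved this embedding for all $p>2$, which settles the range $p\ge2$.

For $p<2$ the following was known.

- The embedding fails. Harper's theorem [H] shows that its constant for polynomials of length $N$ is at least $c_p(\log\log N)^{p/4}$. The upper bounds known to me are powers of $\log N$.
- Certain polynomial symbols give bounded operators [BB].
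- Perfekt [P] proved that $\int_0^1|f(\frac12+x)|\,dx\le C\|f\|_1$.
- Allu and Mondal [AM] deduced from [H] that $\mathcal H^p$ is not locally contained in the Nevanlinna class.

### New results

A *dyadic interval* is $I=[t_I,t_I+2^{-k})$ with $k=k(I)\ge0$ and $t_I\in2^{-k}\mathbb Z$. Let $\mathcal D_n(I)$ be the set of its $2^n$ dyadic subintervals of length $2^{-n}|I|$, and put
$$Q(I)=\{w:t\in I,\ 0\le x\le|I|\},\qquad T(I)=\{w\in Q(I):x>|I|/2\}.$$
For $\varphi\in\mathcal G_0$, let $\mu$ be the distribution of the boundary values of $\varphi$ on $\mathbb T^\infty$ (see §2). Define
$$u(I)=\frac{\mu(Q(I))}{|I|},\qquad \omega_r(n)=\sup_I\Big(2^{-n}\sum_{J\in\mathcal D_n(I)}u(J)^r\Big)^{1/r}.$$
The quantity $\omega_r(n)$ increases with $r$, and $\omega_1(n)=\sup_I|I|^{-1}\mu\{t\in I,\ x\le2^{-n}|I|\}$.

**Theorem 1.** There are absolute constants $c_*,C_*>0$ with the following property. Let $\varphi\in\mathcal G_0$, $0<p<2$ and $\theta=1-p/2$.

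(a) If $C_\varphi$ is bounded on $\mathcal H^p$, then $\omega_{1/\theta}(n)=O\big(\exp(-c_*\theta^{2/3}n^{1/3})\big)$.

(b) If $\omega_{1/\theta}(n)=O\big(\exp(-C_*\theta^{2/3}n^{1/3})\big)$, then $C_\varphi$ is bounded, and even compact, on $\mathcal H^p$.

For fixed $p$, I do not decide the symbols whose decay lies between these two rates. The next theorem has no such gap.

**Theorem 2.** (a) For $\varphi\in\mathcal G_0$ the following are equivalent.

1. $C_\varphi$ is bounded on $\mathcal H^p$ for some $p<2$.
2. There are $\kappa,M>0$ such that, for all dyadic $I$ and all $n\ge0$,
$$\mu\{t\in I,\ x\le2^{-n}|I|\}\le Me^{-\kappa n^{1/3}}|I|.$$
3. There is $p_0<2$ such that $C_\varphi$ is compact on $\mathcal H^p$ for all $p\in[p_0,2]$.

(b) Let $\varphi\in\mathcal G_0$ be a Dirichlet polynomial and $0<p<2$. Then $C_\varphi$ is bounded on $\mathcal H^p$ if and only if it is compact on $\mathcal H^2$, if and only if $u(I)\to0$ uniformly as $|I|\to0$.

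(c) For every $p_1\in(0,2)$ there is a symbol satisfying the conditions in (a) whose operator is unbounded on $\mathcal H^{p_1}$.

For example, $\varphi(s)=\frac32-2^{-s}$ has $u([0,2^{-k}))\asymp1$, so $C_\varphi$ is unbounded on every $\mathcal H^p$ with $p<2$. By (c), the class of bounded symbols depends on $p$ within the range $p<2$.

Let $M_p(\delta)$ be the supremum of $\int_0^1|f(\frac12+\delta+it)|^pdt$ over $\|f\|_p\le1$. Let $M_p^*(N)$ be the same supremum with $\delta=0$, restricted to $f=\sum_{n\le N}a_nn^{-s}$.

**Theorem 3.** Let $0<p<2$. For $\delta<\delta_0(p)$ and $N>N_0(p)$, with absolute implied constants,
$$\log M_p(\delta)\asymp(2-p)^{2/3}\Big(\log\frac1\delta\Big)^{1/3},\qquad \log M_p^*(N)\asymp(2-p)^{2/3}(\log\log N)^{1/3}.$$

Let $B_f(\delta)$ be the sum of $\operatorname{Re}w-\frac12$ over the zeros $w$ of $f$ with $\delta<x<2$ and $0<t<1$, counted with multiplicity.

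**Theorem 4.** Let $0<p<2$. Every nonzero $f\in\mathcal H^p$ satisfies $B_f(\delta)=O((\log\frac1\delta)^{1/3})$ as $\delta\to0$. Some $f\in\mathcal H^p$ satisfies $B_f(\delta)\asymp(\log\frac1\delta)^{1/3}$.

### Sources of ideas

The test functions of §3 are suggested by the $n^{1/3}$ slowdown of branching Brownian motion with decreasing variance [FZ]. We use tilted measures as in [H] and random signs as in [L]. Localizing a point evaluation to the Möbius image of a rotation-invariant set is a device of [P]. We apply it to events of small probability and combine it with a partition of unity. The martingale square function over primes is also used in [CF]. Lemma 10(b) is a version of the homogeneity of pull-back measures found in [LLQR]. No result of these papers is needed in the proofs.

## 2. Preliminaries

The letters $c,C$ denote positive absolute constants. In §§2–4, implied constants are absolute unless indicated otherwise.

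**Primes.** Put $y_k=\exp(2^k)$, and $\mathcal P_k=\{q:y_{k-1}<q\le y_k\}$ for $k\ge0$. The prime number theorem gives $\sum_{q\le y}1/q=\log\log y+\text{const}+O((\log y)^{-2})$. By partial summation,
$$\sum_{q\le y_k}\frac1q=k\log2+O(1),\qquad\sum_{q\le y_k}\frac{\log q}q\lesssim2^k,\qquad\sum_{q>y_k}q^{-1-2^{-k-1}}\lesssim1,\tag{2.1}$$
$$\sum_{y_k<q\le y}q^{-1-i\tau}=O(1)\qquad(2^{-k-1}\le|\tau|\le1),\tag{2.2}$$
$$\sum_{q':\,|\log(q'/q)|\le1}\frac1{q'}\lesssim\frac1{\log q}.\tag{2.3}$$

**The spaces.** Vertical translations are isometries of $\mathcal H^p$. By [CG],
$$|f(w)|^p\le\zeta(1+2x)\|f\|_p^p.\tag{2.4}$$

**The measure $\mu$.** Let $\varphi\in\mathcal G_0$. The point $w_0=\varphi(+\infty)=\frac12+x_0+it_0$ has $x_0>0$. The function $\psi=(\varphi-w_0)/(\varphi+\overline{w_0}-1)$ is a Dirichlet series bounded by $1$ on $\mathbb C_0$, with constant term $0$. It therefore has a lift $\Psi\in H^\infty(\mathbb T^\infty)$ [HLS]. Define $\varphi^*$ from $\Psi$ by the same Möbius relation, and let $\mu$ be the distribution of $\varphi^*$.

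For almost every $z$, the slice $e^{i\vartheta}\mapsto\Psi(e^{i\vartheta}z)$ is the boundary function of a self-map of $\mathbb D$ fixing $0$. Hence:

> (S) $\mu$ is an average of boundary distributions of analytic maps $\mathbb D\to\mathbb C_{1/2}$ that send $0$ to $w_0$.

If $f$ is a Dirichlet polynomial, the lift of $f\circ\varphi$ is $f\circ\varphi^*$, as one sees by replacing $\psi$ by $r\psi$ and letting $r\uparrow1$. So $\|f\circ\varphi\|_p^p=\int|f|^pd\mu$. Thus $C_\varphi$ is bounded on $\mathcal H^p$ exactly when, for some $M$,
$$\int|f|^pd\mu\le M\|f\|_p^p\quad\text{for all Dirichlet polynomials }f.\tag{2.5}$$

## 3. Test functions and necessity

**Lemma 5.** Let $\frac12\le p<2$ and $\theta=1-p/2$. Let $I$ be dyadic and $n\ge1$. There are Dirichlet series $f_J$, $J\in\mathcal D_n(I)$, whose lifts $F_J$ are entire functions of finitely many variables, such that $|f_J|\ge c$ on $Q(J)$ and, for all $b_J\ge0$,
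$$\mathbb E\Big(\sum_Jb_J|F_J|^2\Big)^{p/2}\le C_p\,e^{-c\theta^{2/3}n^{1/3}}|I|^\theta\Big(\sum_Jb_J|J|\Big)^{p/2}.\tag{3.1}$$

*Proof.* Put $\ell=k(I)$, $\beta=p/2$ and $\alpha=\theta/\beta\le3$. Define
$$Z_k(s)=\sum_{q\le y_k}\big(q^{-1/2+is}z_q-q^{-1}\big),\qquad X_k=2\operatorname{Re}Z_k,$$
$$F_J=\exp\Big(Z_{\ell+n}(t_J)+\frac\alpha n\sum_{k=\ell+1}^{\ell+n}Z_k(t_J)\Big).$$
Below, $k$ ranges over $\ell<k\le\ell+n$. If $z_q=q^{-w}$ with $w\in Q(J)$, then $|Z_k(t_J)|\lesssim|J|\sum_{q\le y_k}(\log q)/q\lesssim1$. Hence $|f_J|\ge c$ on $Q(J)$.

*Step 1: the maximum.* For $a\in\mathbb C$,
$$\mathbb E|e^{az_q}|^2=\sum_j|a|^{2j}/(j!)^2\le e^{|a|^2}.\tag{3.2}$$
With (2.1), this gives $\mathbb Ee^{X_k(s)}\lesssim2^{-k}$ for $|\operatorname{Im}s|\le2^{-k}$. By subharmonicity, $\sup_{t\in I}e^{X_k(t)}$ is at most $4^k$ times the area integral of $e^{X_k}$ over the $2^{-k}$-neighbourhood of $I$. That neighbourhood has area $\lesssim2^{-k}|I|$. So $X^*=\max_k\sup_{t\in I}X_k(t)$ satisfies
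$$\mathbb Ee^{X^*}\lesssim n|I|.\tag{3.3}$$

*Step 2: a walk rarely stays near its maximum.* Fix $J$, write $X_k=X_k(t_J)$, and put $D_J=\max_kX_k-\frac1n\sum_kX_k\ge0$. We claim that
$$\mathbb Ee^{X_{\ell+n}-\alpha D_J}\le C_p|J|e^{-c\alpha^{2/3}n^{1/3}}.\tag{3.4}$$
Since $\mathbb Ee^{X_{\ell+n}}\lesssim|J|$, we may assume that $n$ is large in terms of $p$.

Let $\widetilde{\mathbb P}$ be the probability with density proportional to $e^{X_{\ell+n}}$. Under it the $z_q$ are independent, with densities between two positive absolute constants. So $\operatorname{Re}(q^{-1/2+it_J}z_q)$ has variance $\asymp1/q$.

Let $d=\lceil(n/\alpha)^{2/3}\rceil$. Choose $\lfloor n/(2d)\rfloor$ disjoint blocks $\{k_0+1,\dots,k_0+2d\}$ of values of $k$, and attach to each block the variable
$$S=\sum_{i=1}^d(X_{k_0+d+i}-X_{k_0+i}).$$
These variables involve disjoint sets of primes, so they are independent. Since $|X_k-X_{k'}|\le(\max X-X_k)+(\max X-X_{k'})$, we have $nD_J\ge\sum_{\text{blocks}}|S|$.

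For $1\le l\le2d$, the primes of $\mathcal P_{k_0+l}$ enter $S$ with weight $\min(l-1,2d+1-l)$. Thus $S$ has variance $\asymp d^3$ and is a sum of independent terms of size $O(d)$. By the Berry–Esseen theorem, $\widetilde{\mathbb P}(|S|\ge cd^{3/2})\ge\frac12$ for large $d$, whatever the mean of $S$. As $\alpha d^{3/2}\ge n$,
$$\widetilde{\mathbb E}e^{-\alpha D_J}\le\big(\tfrac12+\tfrac12e^{-c}\big)^{\lfloor n/(2d)\rfloor}.$$
This proves (3.4).

*Step 3.* We have $|F_J|^2\le e^{X_{\ell+n}(t_J)-\alpha D_J}e^{\alpha X^*}$ and $\alpha\beta=\theta$. By Hölder's inequality, the left side of (3.1) is at most
$$\Big(\sum_Jb_J\,\mathbb Ee^{X_{\ell+n}(t_J)-\alpha D_J}\Big)^\beta\big(\mathbb Ee^{X^*}\big)^\theta.$$
Now apply (3.3), (3.4) and $\beta\alpha^{2/3}\ge4^{-1/3}\theta^{2/3}$. The factor $n^\theta$ is absorbed by halving $c$ and enlarging $C_p$. ∎

**Proposition 6.** Let $0<p<2$ and $\theta=1-p/2$. If a finite measure $\mu$ on $\overline{\mathbb C_{1/2}}$ satisfies (2.5), then
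$$\omega_{1/\theta}(n)\le C_pM\exp(-c_*\theta^{2/3}n^{1/3})\qquad(n\ge1).$$

*Proof.* Let $p\ge\frac12$. By uniform approximation, (2.5) holds for $\sum_J\pm\sqrt{b_J}f_J$. Averaging over the signs and using Khintchine's inequality gives
$$\sum_Jb_J^{p/2}u(J)|J|\le C_pM\,\mathbb E\Big(\sum_Jb_J|F_J|^2\Big)^{p/2}.$$
Take $b_J=u(J)^{1/\theta}$, so that $b_J^{p/2}u(J)=b_J$. Then (3.1) gives the required bound for $(\sum_Jb_J|J|/|I|)^\theta$.

If $p<\frac12$, choose an integer $l$ with $lp\in[\frac12,1)$. Applying (2.5) to $f^l$ gives (2.5) for the exponent $lp$. Put $\theta'=1-lp/2$. Then $\frac12<\theta'\le\theta$, so $\omega_{1/\theta}\le\omega_{1/\theta'}$ and the first case applies. ∎

This proves Theorem 1(a).

## 4. An embedding theorem for thin trees

Let $A\ge1$ and $0<\eta\le1$. A family $\mathcal T$ of dyadic subintervals of $[0,1)$ is an *$(A,\eta)$-tree* if it contains all dyadic ancestors of its members and
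$$\#(\mathcal T\cap\mathcal D_j(K))\le A\,2^je^{-\eta j}\quad\text{for all dyadic }K\text{ and all }j\ge0.$$

**Proposition 7.** Let $0<\theta<1$ and $2-2\theta\le p\le2$. For every $(A,\eta)$-tree $\mathcal T$ and every Dirichlet polynomial $f$,
$$\sum_{I\in\mathcal T}|I|\sup_{T(I)}|f|^p\le C_p\,A^{2\theta}\Big(\frac{1+\log A}\eta\Big)^5e^{C\sqrt{\theta/\eta}}\,\|f\|_p^p.$$

A tree with a single branch gives Perfekt's inequality. The proof of the proposition needs two lemmas.

**Lemma 8.** Let $\xi_0,\dots,\xi_n$ be independent rotation-invariant complex random variables with second moments at most $B$. Let $h$ be nondecreasing, with $h(0)\ge4\sqrt B$. Then
$$\mathbb P\big(|\xi_0+\dots+\xi_j|\le h(j)\text{ for all }j\big)\ge6^{-1-16B\sum_jh(j)^{-2}}.$$

*Proof.* Split the indices into at most $1+16B\sum h(j)^{-2}$ consecutive blocks, on each of which $B\sum h(j)^{-2}\le\frac18$. Consider a block starting at $j_0$. By the Hájek–Rényi maximal inequality, with probability at least $\frac12$ we have $|\xi_{j_0}+\dots+\xi_j|\le h(j)/2$ throughout the block. This event is invariant under simultaneous rotation of the block.

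Let $W$ be the sum of the earlier variables and $V$ the sum of the block. Given the past, with probability at least $\frac16$ the event occurs and $V$ makes an angle at most $\pi/3$ with $-W$ (no condition if $VW=0$). In that case $|W+V|\le\max(|W|,|V|)$.

If this happens for every block, induction shows that $|\xi_0+\dots+\xi_j|$ is at most $h(j)/2$ at the ends of blocks, and at most $h(j)$ everywhere. ∎

Call a finitely supported sequence $a=(a_q)$ *adapted to $I$* if $|a_q|\le q^{-1/2}$ and
$$\sum_qq^{-1/2}\big|a_q-q^{-1/2-it_I}\mathbf 1_{q\le y_{k(I)}}\big|\le C_0.$$
By (2.1), we can fix the absolute constant $C_0$ so that $(q^{-w}\mathbf 1_{q\le Y})_q$ is adapted to $I$ in each of two cases:

- $w\in\overline{Q(I)}$ and $Y=y_{k(I)}$;
- $w\in\overline{T(I)}$ and $Y\ge y_{k(I)}$.

**Lemma 9.** Let $\mathcal T$ be a finite nonempty $(A,\eta)$-tree, and let $a^I$ be adapted to $I$ for each $I\in\mathcal T$. There are positive functions $\pi_I$ on $\mathbb T^\infty$ with $\sum_I\pi_I=1$ such that
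$$|I|\,|G(a^I)|^p\lesssim A^\theta\eta^{-2}e^{C\sqrt{\theta/\eta}}\;\mathbb E\big(|G|^p\pi_I^\theta\big)$$
for all $I\in\mathcal T$, all analytic polynomials $G$, all $p>0$ and all $0<\theta\le1$.

*Proof.* Let
$$P_I(z)=\prod_q\frac{1-|a_q^I|^2}{|1-\overline{a_q^I}z_q|^2},\qquad\nu_I=|I|e^{\eta k(I)/2},\qquad\pi_I=\frac{\nu_IP_I}{\sum_{J\in\mathcal T}\nu_JP_J}.$$
Let $P_I^{(k)}$ be the part of the product $P_I$ with $q>y_k$. Fix $I$, and write $a=a^I$ and $n=k(I)$. Substitute $z_q=(v_q+a_q)/(1+\bar a_qv_q)$. If $v$ has Haar distribution, then $z$ has distribution $P_I\,dm$, and
$$P_I(z)=\prod_q\frac{|1+\bar a_qv_q|^2}{1-|a_q|^2}.\tag{4.1}$$

*Step 1: a rotation-invariant event.* Let $\Gamma$ be the event that $|\sum_{q\in\mathcal P_k}\bar a_q^2v_q^2|\le C_12^{-k}$ for all $k$. Since $\sum_k4^k\sum_{q\in\mathcal P_k}q^{-2}<\infty$, Chebyshev's inequality gives $\mathbb P(\Gamma)\ge\frac12$ for a suitable absolute $C_1$. Put
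$$\xi_0=\sum_{q>y_n}\bar a_qv_q,\qquad\xi_j=\sum_{q\in\mathcal P_{n+1-j}}\bar a_qv_q\quad(1\le j\le n).$$
Each condition defining $\Gamma$ involves a single $\mathcal P_k$ and is rotation-invariant. So, conditionally on $\Gamma$, the $\xi_j$ are independent and rotation-invariant. Their second moments are at most an absolute constant $B$.

Let $L=4\sqrt B+(\theta\eta)^{-1/2}$ and $h(j)=L+\eta j/8$. Let $\mathcal E\subset\Gamma$ be the event that, in addition, $|\xi_0+\dots+\xi_j|\le h(j)$ for all $j\le n$. Since $\sum h(j)^{-2}\le L^{-2}+8/(\eta L)$, Lemma 8 gives
$$\rho:=\mathbb P(\mathcal E)\gtrsim e^{-C\sqrt{\theta/\eta}}.\tag{4.2}$$
Expand the logarithms of the factors in (4.1) to second order. The remainders are $O(q^{-3/2})$, the terms $\bar a_q^2v_q^2$ are controlled by $\Gamma$, and $\sum_{q>y_{n-j}}|a_q|^2=j\log2+O(1)$. Hence
$$P_I^{(n-j)}\gtrsim2^je^{-2h(j)}\quad\text{on }\mathcal E,\qquad0\le j\le n.\tag{4.3}$$

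*Step 2: a Jensen measure.* Regard $\mathcal E$ as a set of points $z$, and define the probability measure $d\sigma=\rho^{-1}\mathbf 1_{\mathcal E}P_I\,dm$. It is invariant under $v\mapsto e^{i\vartheta}v$, and $v=0$ corresponds to $z=a$. Averaging over $\vartheta$, subharmonicity and (4.1) give
$$\log|G(a)|\le\int\log|G|\,d\sigma,\qquad\int\log P_I\,d\sigma=-\sum_q\log(1-|a_q|^2)=\log\frac1{|I|}+O(1).\tag{4.4}$$

*Step 3: the mean of $1/\pi_I$.* For $J\in\mathcal T$, put $n'=\min(n,k(J))$. Let $k$ be the largest integer in $[0,n']$ with $|t_I-t_J|\le2^{-k}$, and write $n=k+j$ and $k(J)=k+l$.

The integral over $\mathbb T$ of the product of the Poisson kernels at $b,b'\in\mathbb D$ is $(1-|bb'|^2)/|1-b\overline{b'}|^2$. By adaptedness,
$$\mathbb E\big(P_JP_I^{(k)}\big)\lesssim\exp\Big(2\operatorname{Re}\sum_{y_k<q\le y_{n'}}q^{-1-i(t_I-t_J)}\Big)\lesssim1.$$
Indeed, either the sum is empty, or $|t_I-t_J|>2^{-k-1}$ and (2.2) applies. By (4.3), it follows that $\mathbb E(P_J\mathbf 1_{\mathcal E})\lesssim2^{-j}e^{2h(j)}$.

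For given $j$ and $l$, the interval $J$ lies in one of three dyadic intervals of length $2^{-k}$. So there are at most $3A2^le^{-\eta l}$ such $J$, and each has $\nu_J/\nu_I=2^{j-l}e^{\eta(l-j)/2}$. Therefore
$$\int\frac{d\sigma}{\pi_I}=\frac1\rho\sum_J\frac{\nu_J}{\nu_I}\mathbb E(P_J\mathbf 1_{\mathcal E})\lesssim\frac{Ae^{2L}}\rho\sum_{j,l\ge0}e^{-\eta l/2-\eta j/4}\lesssim\frac{Ae^{2L}}{\rho\eta^2}.\tag{4.5}$$

*Step 4.* By (4.4) and Jensen's inequality,
$$|I||G(a)|^p\lesssim\exp\Big(\int\log\frac{|G|^p\pi_I^\theta}{P_I}\,d\sigma+\theta\int\log\frac1{\pi_I}\,d\sigma\Big)\le\frac{\mathbb E(|G|^p\pi_I^\theta)}\rho\Big(\int\frac{d\sigma}{\pi_I}\Big)^\theta.$$
Now use (4.2), (4.5) and $\theta L\le C+\sqrt{\theta/\eta}$. ∎

*Proof of Proposition 7.* We may assume that $\mathcal T$ is finite and nonempty. Let $Y$ exceed every $y_{k(I)}$, $I\in\mathcal T$, and every prime occurring in $f$.

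If $p\le1$, then $\theta\ge\frac12$. Let $w_I$ maximize $|f|$ on $\overline{T(I)}$. Apply Lemma 9 with exponent $1$ in place of $\theta$, with $G=F$ and $a^I=(q^{-w_I}\mathbf 1_{q\le Y})$, and sum over $I$. This gives the result.

Now let $p>1$. Write $F=F(0)+\sum_qz_qF_q$, where $z_qF_q$ collects the monomials whose largest prime is $q$. These terms are martingale differences, so Burkholder's square function inequality gives
$$\mathbb E\Big(\sum_q|F_q|^2\Big)^{p/2}\le C_p\|f\|_p^p.\tag{4.6}$$

*A sampling inequality.* Let $g(w)=\sum_{q\in\mathcal P_k}c_qq^{-w}$. Majorize $\mathbf 1_{[-1,2]}$ by an integrable function with Fourier transform supported in $[-1,1]$. Using (2.3), we get
$$\int_{-1}^2|g(\tfrac12+x+it)|^2dt\lesssim2^{-k}\sum|c_q|^2q^{-2x}.$$
Let $n\le k$ and $\delta\ge0$. Choose at most one point $w_I\in\overline{Q(I)}\cap\{x\ge\delta\}$ for each $I\in\mathcal D_n([0,1))$. The discs of radius $2^{-k}$ about these points have bounded overlap. Apply the sub-mean value inequality on them and integrate the last estimate over $x\ge\delta-2^{-k}$. This yields
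$$\sum_I|g(w_I)|^2\lesssim\exp(-2^k\delta)\sum|c_q|^2.\tag{4.7}$$

*The pieces of $f$.* Let $f_k$ have lift $\sum_{q\in\mathcal P_k}z_qF_q$. Put
$$b_I=\max_{\overline{Q(I)}}|f_{k(I)}|,\qquad b_I'=\max_{\overline{T(I)}}\Big|\sum_{k>k(I)}f_k\Big|,$$
and let these maxima be attained at $w_I$ and $w_I'$. Define
$$G_I=\sum_{q\in\mathcal P_{k(I)}}q^{-w_I}F_q,\qquad G_I'=\sum_{q>y_{k(I)}}q^{-w_I'}F_q.$$
Then $b_I$ is the value of $|G_I|$ at the adapted point $(q^{-w_I}\mathbf 1_{q\le y_{k(I)}})$. Likewise $b_I'$ is the value of $|G_I'|$ at the adapted point $(q^{-w_I'}\mathbf 1_{q\le Y})$.

By (4.7), $\sum_I|G_I|^2\lesssim\sum_q|F_q|^2$ pointwise. By Cauchy–Schwarz and (4.7) with $\delta=2^{-n-1}$,
$$\sum_I|G_I'|^2\lesssim\sum_n\sum_{k>n}2^{k-n}\exp(-2^{k-n-1})\sum_{q\in\mathcal P_k}|F_q|^2\lesssim\sum_q|F_q|^2.$$
Since $\theta\ge1-p/2$ and $\sum\pi_I=1$, Hölder's inequality gives $\sum_I|G_I|^p\pi_I^\theta\le(\sum_I|G_I|^2)^{p/2}$, and similarly for $G_I'$. Apply Lemma 9 to each of the two families of points and use (4.6):
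$$\sum_{I\in\mathcal T}|I|\big(b_I^p+(b_I')^p\big)\le C_pA^\theta\eta^{-2}e^{C\sqrt{\theta/\eta}}\|f\|_p^p.\tag{4.8}$$

*Summation.* Let $I^{(j)}$ be the $j$th ancestor of $I$. Since $T(I)\subset Q(I^{(j)})$, Hölder's inequality gives
$$\sup_{T(I)}|f|^p\lesssim|F(0)|^p+(b_I')^p+\sum_{j=0}^{k(I)}(1+j)^2b_{I^{(j)}}^p.$$
Multiply by $|I|$ and sum over $\mathcal T$. The coefficient of $|F(0)|^p$, and that of each $|K|b_K^p$, is
$$\lesssim\sum_{j\ge0}(1+j)^2\min(1,Ae^{-\eta j})\lesssim\Big(\frac{1+\log A}\eta\Big)^3.$$
With (4.8) and $|F(0)|\le\|f\|_p$, this proves the proposition. ∎

## 5. Sufficiency

Let $\varphi\in\mathcal G_0$. From now on, implied constants may depend on $\varphi$ and on the other fixed parameters. Let $\tilde u(I)$ be the sum of $u$ over $I$ and its two dyadic neighbours of the same length.

**Lemma 10.**

(a) $u(I)\lesssim(1+t_I^2)^{-1}$.

(b) $u(J)\lesssim\tilde u(I)$ whenever $J\subset I$.

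(c) If $\omega_1(n)\to0$, then $\mu\{x=0\}=0$, and $u(I)\to0$ uniformly as $|I|\to0$.

*Proof.* By (S), $V(w_0)\le\int V\,d\mu$ whenever $V$ is bounded and continuous on $\overline{\mathbb C_{1/2}}$ and subharmonic inside. Equality holds if $V$ is harmonic.

(a) The positive harmonic function $\operatorname{Re}\big(|I|/(w-\frac12-it_I+|I|)\big)$ is at least $\frac25$ on $Q(I)$. At $w_0$ it is $\lesssim|I|/(1+t_I^2)$.

(b) We may assume that $|I|\le x_0$ and $|J|\le|I|/4$. The other cases follow by inclusion of boxes, passing to an intermediate interval if necessary. For $\operatorname{Re}s>0$, put
$$V(s)=\log\Big|\frac{2+s}{1+2s}\Big|-\frac16\operatorname{Re}\Big(\frac1s-s\Big)\quad(|s|<1),\qquad V(s)=0\quad(|s|\ge1).$$
The first expression is harmonic and vanishes on $|s|=1$. Its inward normal derivative there is at least $\frac13-\frac26=0$. So $V$ is subharmonic. Also $V\le1-\frac16\operatorname{Re}(1/s)$ for $|s|<1$.

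Substitute $s=(w-\frac12-it_J+|J|)/|I|$. The resulting function of $w$ is bounded and vanishes at $w_0$. On $Q(J)$ we have $|s|<1$ and $\operatorname{Re}(1/s)\ge\frac25|I|/|J|$. Therefore
$$\frac{|I|}{15|J|}\mu(Q(J))\le\mu\{|s|<1\}\le|I|\,\tilde u(I).$$

(c) The first assertion is immediate. For the second, put
$$U(w)=\int\log|w'-w|\,d\mu(w')-\log|w_0-w|.$$
Functions with positive real part on $\mathbb D$ are outer, and their $H^{1/2}$ norms are controlled by their values at $0$. So (S) shows that $U$ is well defined, that $U\ge0$, and that $U=0$ for $x\le0$. Away from $w_0$, the function $U$ is subharmonic with $\Delta U=2\pi\mu$. Comparing $w$ with its reflection $1-\bar w$ gives
$$U(w)\le\log\frac{|w_0-1+\bar w|}{|w_0-w|}\le\frac{4x}{x_0}\qquad(0<x\le x_0/2).$$
Thus $a=\lim_{\varepsilon\to0}\sup_{0<x<\varepsilon}U(w)/x$ is finite.

Choose $w_k=\frac12+x_k+it_k$ with $x_k\downarrow0$ and $U(w_k)/x_k\to a$. Put $U_k(s)=U(\frac12+it_k+x_ks)/x_k$. Then $0\le U_k\le(a+o(1))(\operatorname{Re}s)_+$ locally uniformly. By compactness of subharmonic functions [Hö, Theorem 4.1.9], a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $U_\infty$ with
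$$0\le U_\infty\le a(\operatorname{Re}s)_+,\qquad U_\infty(1)\ge\limsup U_k(1)=a.$$
The maximum principle forces $U_\infty=a(\operatorname{Re}s)_+$.

Along this subsequence, $\Delta U_k$ therefore tends weakly to $a$ times length measure on the imaginary axis. So for every $n$,
$$\frac a\pi\le\liminf_k\frac{\mu\{x<2^{-n}x_k,\ |t-t_k|<x_k\}}{x_k}\le6\,\omega_1(n).$$
Hence $a=0$. Testing $\Delta U=2\pi\mu$ against a smooth bump at scale $|I|$ that equals $1$ on $Q(I)$ now gives $\mu(Q(I))=o(|I|)$, uniformly. ∎

**Proposition 11.** There is an absolute constant $C_2$ with the following property. Let $0<\theta<1$, $1\le r\le1/\theta$ and $\kappa^3\ge C_2\theta/r$. If $\omega_r(n)=O(e^{-\kappa n^{1/3}})$, then $C_\varphi$ is compact on $\mathcal H^p$ for $2-2\theta\le p\le2$.

*Proof.* For a large integer $\lambda$, let $\mathcal T_\lambda$ be the family of dyadic intervals that contain some $J$ with $u(J)>e^{-\lambda}$. It is closed under taking ancestors. By Lemma 10(b), $\tilde u\gtrsim e^{-\lambda}$ on $\mathcal T_\lambda$. Chebyshev's inequality gives, for all $K$ and $n$,
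$$2^{-n}\#(\mathcal T_\lambda\cap\mathcal D_n(K))\lesssim e^{r\lambda}\omega_r(n)^r\lesssim\exp(r\lambda-r\kappa n^{1/3}).$$
For $n=n_\lambda:=\lceil(2\lambda/\kappa)^3\rceil$ and $\lambda$ large, the left side is therefore at most $e^{-r\lambda/16}$. Iterating this bound,
$$2^{-j}\#(\mathcal T_\lambda\cap\mathcal D_j(K))\le\exp\big(-\tfrac{r\lambda}{16}\lfloor j/n_\lambda\rfloor\big).$$
So the part of $\mathcal T_\lambda$ in each dyadic interval of length one is a translate of an $(A,\eta)$-tree, with
$$A=e^{r\lambda/16},\qquad\eta=\frac{r\lambda}{16n_\lambda}\sim\frac{r\kappa^3}{128\lambda^2}.$$
Here $A^{2\theta}\le e^{\lambda/8}$. If $C_2$ is large enough, the exponent $C\sqrt{\theta/\eta}$ in Proposition 7 is at most $\lambda/8$ for large $\lambda$. By Lemma 10(a), $\mathcal T_\lambda$ contains $O(e^{\lambda/2})$ intervals of length one. Hence
$$\sum_{I\in\mathcal T_\lambda}|I|\sup_{T(I)}|f|^p\lesssim\lambda^{15}e^{3\lambda/4}\|f\|_p^p.$$

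Let $\Lambda$ be a large integer. By Lemma 10(c), there is $\varepsilon=2^{-k}$ such that $u(I)\le e^{-\Lambda}$ whenever $|I|\le\varepsilon$. The corresponding sets $T(I)$ cover $\{0<x\le\varepsilon\}$, and $\mu\{x=0\}=0$. Grouping these intervals according to $e^{-\lambda}<u(I)\le e^{1-\lambda}$ gives
$$\int_{x\le\varepsilon}|f|^pd\mu\lesssim\sum_{\lambda>\Lambda}\lambda^{15}e^{-\lambda/4}\,\|f\|_p^p.\tag{5.1}$$
Together with (2.4), this proves (2.5).

By (2.4) and Montel's theorem, a bounded sequence of Dirichlet polynomials in $\mathcal H^p$ has a subsequence that converges pointwise and boundedly on every half-plane $\{x>\varepsilon\}$. The sum in (5.1) tends to $0$ as $\Lambda\to\infty$, so this subsequence is Cauchy in $L^p(\mu)$. Thus $C_\varphi$ is compact. ∎

Taking $r=1/\theta$ proves Theorem 1(b), with $C_*=C_2^{1/3}$.

## 6. Proof of Theorem 2

**(a)** Condition 1 implies condition 2 by Theorem 1(a), because $\omega_1\le\omega_{1/\theta}$. Condition 2 implies condition 3 by Proposition 11, with $r=1$ and $\theta$ small. Condition 3 clearly implies condition 1.

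**(b)** By (a), boundedness on $\mathcal H^p$ implies compactness on $\mathcal H^2$.

The normalized reproducing kernels $\zeta(w+\frac12+|I|-it_I)/\zeta(1+2|I|)^{1/2}$ tend weakly to $0$ in $\mathcal H^2$ as $|I|\to0$. For small $|I|$ their moduli are $\gtrsim|I|^{-1/2}$ on $Q(I)$. So compactness on $\mathcal H^2$ implies that $u(I)\to0$ uniformly.

Now assume that $u(I)\to0$ uniformly. It suffices to show that $u(I)\lesssim|I|^b$ for some $b>0$, since then $\omega_r(n)\lesssim2^{-bn}$ and Theorem 1(b) applies.

Suppose that $\varphi$ involves $d$ primes. Cover $\mathbb T^d$ by finitely many rational charts defined on $[0,1]^d$, with Jacobians bounded above and below. In each chart, the sets
$$E_{h,\tau}=\{\operatorname{Re}\varphi^*\le\tfrac12+h,\ |\operatorname{Im}\varphi^*-\tau|\le h\}$$
form a semialgebraic family, and $\sup_\tau|E_{h,\tau}|=o(h)$.

For semialgebraic $E\subset[0,1]^d$, define $g(E)$ recursively. If $d=1$, let $g(E)=|E|$. Otherwise let
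$$g(E)=\sup_{v>0}\,v\,\big|\{s\in[0,1]:g(E_s)>v\}\big|,$$
where $E_s$ is the slice with first coordinate $s$. The members of a semialgebraic family of subsets of $[0,1]$ consist of boundedly many intervals with semialgebraic endpoints. So, by the Tarski–Seidenberg theorem, $g$ is a semialgebraic function of the parameters in any semialgebraic family.

For $0<\gamma<1$, the definition gives $g(E)\le\int_0^1g(E_s)\,ds$ and $\int_0^1g(E_s)^\gamma ds\le g(E)^\gamma/(1-\gamma)$. By induction on $d$,
$$g(E)\le|E|\le C_{d,\gamma}\,g(E)^\gamma.$$
The function $h\mapsto\sup_\tau g(E_{h,\tau})/h$ is therefore semialgebraic and tends to $0$. So it is $O(h^{b'})$ for some $b'>0$. Hence $|E_{h,\tau}|\lesssim h^{(1+b')\gamma}$ uniformly in $\tau$, and we choose $\gamma$ with $(1+b')\gamma>1$.

**(c)** Given $\kappa>0$, choose an outer function $H$ on $\mathbb D$ with $\frac12\le|H|\le1$ such that, for $0<h<\frac12$, the subset of $\mathbb T$ where $1-|H|\le h$ has measure $\exp(-\kappa(\log_2\frac1h)^{1/3})$. Put
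$$\psi(s)=2^{-s}H(3^{-s}),\qquad\varphi=\frac12+\frac{1-\psi}{1+\psi}\in\mathcal G_0.$$
The lift $z_2H(z_3)$ of $\psi$ has a rotation-invariant distribution. Under the Cayley map, each $Q(J)$ lies in a Carleson window of size $O(|J|)$. If $J\subset[0,1)$, it also contains a window of size $c|J|$. So $u(J)\lesssim e^{-\kappa k(J)^{1/3}}$ for all $J$, and the reverse inequality holds for $J\subset[0,1)$.

Thus $\omega_r(n)\asymp e^{-\kappa n^{1/3}}$ for every $r$, and condition 2 of (a) holds. If $\kappa<c_*(1-p_1/2)^{2/3}$, then $C_\varphi$ is unbounded on $\mathcal H^{p_1}$ by Theorem 1(a). ∎

## 7. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Let $\theta=1-p/2$ and $2^{-n-1}<\delta\le2^{-n}$, with $n$ large in terms of $p$.

Length measure on $\{x=\delta,\ 0\le t<1\}$ has $\omega_{1/\theta}(n)\ge1$. So Proposition 6 gives the lower bound for $M_p(\delta)$.

The dyadic $I\subset[0,1)$ with $k(I)\le n$ form an $(e^{\eta n},\eta)$-tree for every $\eta\in(0,1]$. Take $\eta=\theta^{-1/3}n^{-2/3}$. Then $\theta\eta n=\sqrt{\theta/\eta}=\theta^{2/3}n^{1/3}$, and Proposition 7 gives the upper bound for $M_p(\delta)$.

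If $f$ has length $N$ and $\delta=1/\log N$, then $N^{w-1/2}f(w)$ is bounded in the half-plane $\{x\le\delta\}$. Majorizing the $p$th power of its modulus by the Poisson integral, and using vertical translations, gives $M_p^*(N)\le e^pM_p(\delta)$.

For the lower bound on $M_p^*(N)$ we may assume $p\ge\frac12$, because $M_{lp}^*(N)\le M_p^*(N^l)$. Use Lemma 5 with $I=[0,1)$. By (3.2), $\mathbb E|F_J(2z)|^2\le e^{Cn}$. So the part of $F_J$ of degree greater than $n^2$ has $L^2$ norm at most $2^{-n^2}e^{Cn}$. By Cauchy–Schwarz, the corresponding Dirichlet series is bounded on $\{x=0\}$ by this norm times $\prod_{q\le y_n}(1-1/q)^{-1/2}\le e^{Cn}$.

Deleting that part therefore preserves, up to constants, both (3.1) with $b_J=1$ and the bound $|f_J(\frac12+it)|\ge c$ for $t\in J$. The truncated series have length at most $\exp(n^22^n)$. Khintchine's inequality now gives $M_p^*(N)\ge c_pe^{c\theta^{2/3}n^{1/3}}$ for $N\ge\exp(n^22^n)$, as required. ∎

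*Proof of Theorem 4.* Choose $w_1$ with $\operatorname{Re}w_1=4$ and $f(w_1)\ne0$. The function $f$ is bounded on the half-plane $\{x>\delta/2\}$. At the zeros counted by $B_f(\delta)$, the Green function of this half-plane with pole $w_1$ is $\gtrsim x$. The Poisson–Jensen inequality and concavity of the logarithm give
$$B_f(\delta)\lesssim1+\log M_p(\delta/2).$$
Theorem 3 now gives the upper bound.

For sharpness we may assume $1\le p<2$. Take the functions $f_J$ of Lemma 5 for $I=[0,1)$ and every $n\ge1$. With independent standard complex Gaussian variables $g_0,g_J$, put
$$f=g_0+\sum_{n\ge1}e^{\gamma n^{1/3}}\sum_{J\in\mathcal D_n([0,1))}g_Jf_J.$$
For small $\gamma>0$, (3.1) shows that the $n$th term has expected norm $O(e^{-\gamma n^{1/3}})$. So $f\in\mathcal H^p$ almost surely. Each $f(w)$ is a centred complex Gaussian variable, with locally bounded variance $V(w)\ge1$. Moreover, $V\gtrsim e^{2\gamma n^{1/3}}$ on $\{x=2^{-n},\ 0<t<1\}$.

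Let $\sigma_n$ be harmonic measure for the rectangle $R_n=\{2^{-n}<x<2,\ 0<t<1\}$ at $w_2=\frac32+\frac i2$. The left side of $R_n$ has $\sigma_n$-measure at least $c$. Hence $\int\log V\,d\sigma_n\gtrsim n^{1/3}$ for large $n$.

By Minkowski's inequality, the variables $\varepsilon_n=\int\log(|f|/\sqrt V)\,d\sigma_n$ have uniformly bounded sixth moments. So $\sum_n\varepsilon_n^6/n^2<\infty$ almost surely, and thus $\varepsilon_n=o(n^{1/3})$. Almost surely, therefore, $f(w_2)\ne0$ and $\int\log|f|\,d\sigma_n\gtrsim n^{1/3}$ for all large $n$.

By the Poisson–Jensen formula, the Green function of $R_n$ with pole $w_2$, summed over the zeros of $f$ in $R_n$, is $\gtrsim n^{1/3}$. This Green function is at most that of $\mathbb C_{1/2}$. The latter is $O(x)$ at the zeros of $f$, since they avoid a neighbourhood of $w_2$. Hence $B_f(2^{-n})\gtrsim n^{1/3}$ for all large $n$, and monotonicity in $\delta$ completes the proof. ∎
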